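\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\z}{\mathfrak z}

\title{The $D_n$-tower of weak Jacobi forms\\ and lowest Taylor terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adler and Gritsenko on the tower of
free generators of the rings of $O(D_n)$-invariant weak Jacobi forms. The
three generators of index one come from the coefficients of one quadratic
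interpolation polynomial. The lowest Taylor terms of the generators, together
with a count of Fourier coefficients, then show that they generate freely.
The proof treats all $n\ge2$ at once and uses no previously known structure
theorem for Jacobi forms.
\end{abstract}

\section{Introduction}

In this paper we give a direct proof that the bigraded ring
$J^{w,O}_{*,*}(D_n)$ of weak Jacobi forms for $D_n$, invariant under all
signed permutations, is a polynomial ring over the modular forms, with
explicit generators compatible with the restriction from $D_n$ to $D_{n-1}$.
For $2\le n\le 8$ this is the main theorem of Adler and Gritsenko
\cite[Theorem 4.1]{AG1}. We obtain the same generators and the same tower.

The existence of free generators is due to Wirthm\"uller \cite{Wi}. In
\cite{AG1} the generators of index one are obtained for $D_8$ by three
constructions, which use a Hecke operator, the theta-series of $E_8$ and
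$D_{16}^+$, and a modular differential operator. The ring is then determined
successively for $A_1$, for $2A_1\cong D_2$ and for $D_3,\dots,D_8$, by
restriction and division by products of theta-functions. The tower was
extended to all $n$ in \cite{AG2}, so the range $n>8$ is not new. Wang
\cite{Wa} gave a second proof of generation, by dividing Jacobians of Jacobi
forms by the affine Weyl denominator. It takes the construction and the
algebraic independence of the generators as input. The recent basis
criterion of Li, Wang and Zhang \cite{LWZ} also starts from an independent
family, and rests on the free-module theorem for vector-valued modular forms.

We shorten both the construction and the proof of generation. In \S3 a single
interpolation replaces the three constructions, and the tower property
becomes evident. In \S4 we fix $\tau$. The monomials of index $m$ in the
generators have linearly independent lowest Taylor terms, and a function with
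the same periodicity and symmetry is determined by as many Fourier
coefficients as there are monomials. So the monomials form a basis for every
$\tau$. The same Taylor terms show that the coordinates of a Jacobi form in
this basis are modular forms. There is no induction on the rank, no separate
case of small rank and no Jacobian, and we never determine a divisor or
divide one Jacobi form by another. We quote only classical facts about
functions of one elliptic variable and modular forms, stated in \S2.

The ingredients have well-known sources. Taylor coefficients and a comparison
of dimensions were used for $A_1$ by Eichler and Zagier \cite[\S\S3, 9]{EZ}.
Bertola \cite{Be} found that the lowest Taylor terms of the generators for
$A_n$ are the basic invariant polynomials (see also
\cite[Proposition 4.9]{Al}). Counting invariant theta-functions by weights in
an alcove is standard since Looijenga \cite{Lo} and Bernstein--Schwarzman
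\cite{BS}. The generators of index two are those of \cite{AG1}, and products
of even theta-functions have been used before to write forms of index one
(see, for example, \cite[Appendix D.3]{DJK}). Our contribution is the
interpolation formula of \S3 and the observation that these ingredients
alone prove the theorem.

\section{Jacobi forms for $D_n$: definitions and examples}

Let $n\ge2$. We use the standard scalar product and the lattices
$$
D_n=\{l\in\Z^n:\ l_1+\dots+l_n\in2\Z\},\qquad
D_n^\vee=\Z^n\cup(\Z+\tfrac12)^n .
$$
Let $G_n$ be the group of signed permutations of the coordinates. It is
$O(D_n)$ for $n\ne4$, and it is the group $O'(D_4)$ of \cite{AG1} for $n=4$.
The Weyl group $W(D_n)$ consists of its elements with an even number of sign
changes. We write $q^t=e^{2\pi it\tau}$ and $\zeta^l=e^{2\pi i(l,\z)}$, where
$\tau$ lies in the upper half-plane $\HH$ and $\z=(z_1,\dots,z_n)\in\C^n$.

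\begin{definition}
A holomorphic function $\varphi$ on $\HH\times\C^n$ is a \emph{weak Jacobi
form} for $D_n$ of weight $k\in\Z$ and index $m\in\Z_{\ge0}$ if
\begin{align}
\varphi\Bigl(\gamma\tau,\frac{\z}{c\tau+d}\Bigr)
&=(c\tau+d)^k e^{\pi im\frac{c(\z,\z)}{c\tau+d}}\varphi(\tau,\z),
&&\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z),
\label{mod}\\
\varphi(\tau,\z+\lambda\tau+\mu)
&=q^{-m(\lambda,\lambda)/2}\zeta^{-m\lambda}\varphi(\tau,\z),
&&\lambda,\mu\in D_n,\label{ell}
\end{align}
and its expansion in $q$ has no negative powers. The bigraded rings of
$G_n$-invariant and of $W(D_n)$-invariant forms are denoted by
$J^{w,O}_{*,*}(D_n)$ and $J^{w,W}_{*,*}(D_n)$.
\end{definition}

Both rings are algebras over the ring $M_*=\bigoplus M_k$ of modular forms
for $SL_2(\Z)$. Recall that $M_k=0$ for $k<0$, $M_0=\C$, $M_2=0$ and
$M_4=\C E_4$, where $E_4=1+O(q)$. All Taylor expansions below are in $\z$, at
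$\z=0$.

\begin{lemma}\label{Taylor}
Let $\varphi$ be a weak Jacobi form of weight $k$.

{\rm 1)} If $\varphi$ has no Taylor terms of degree less than $r$, then its
Taylor coefficients of degree $r$ belong to $M_{k+r}$.

{\rm 2)} If $k\le0$, then $\varphi=p(\z)+(\text{terms of degree}>-k)$, where
$p$ is homogeneous of degree $-k$ and does not depend on $\tau$.
\end{lemma}

\begin{proof}
The exponential factor in \eqref{mod} equals $1$ at $\z=0$. Comparing the
terms of degree $r$ in \eqref{mod}, we get
$f(\gamma\tau)=(c\tau+d)^{k+r}f(\tau)$ for each Taylor coefficient $f$ of
this degree. Like $\varphi$, the function $f$ is holomorphic at $q=0$. This
proves 1). Part 2) follows, because modular forms of negative weight vanish
and those of weight zero are constant.
\end{proof}

We call $p$ the \emph{symbol} of $\varphi$. Being independent of $\tau$, it
can be read from the $q^0$-term of $\varphi$.

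In the next two examples $z\in\C$, $\zeta^t=e^{2\pi itz}$ and
$\lambda,\mu\in\Z$.

\begin{example}\label{even}
{\it The even theta-functions} (see \cite[Chapter I]{M}). Put
$$
\theta_2=\sum_{r\in\Z+\frac12}q^{r^2/2}\zeta^r,\qquad
\theta_3=\sum_{r\in\Z}q^{r^2/2}\zeta^r,\qquad
\theta_4=\sum_{r\in\Z}(-1)^rq^{r^2/2}\zeta^r .
$$
The shift $z\mapsto z+\lambda\tau+\mu$ multiplies them by
$q^{-\lambda^2/2}\zeta^{-\lambda}$ and by the signs $(-1)^\mu$, $1$,
$(-1)^\lambda$ respectively. The shift $\tau\mapsto\tau+1$ multiplies
$\theta_2$ by $e^{\pi i/4}$ and exchanges $\theta_3$ and $\theta_4$, and
$$
\theta_\nu(-1/\tau,z/\tau)=\sqrt{-i\tau}\,e^{\pi iz^2/\tau}\,
\theta_{6-\nu}(\tau,z).
$$
The functions $t_\nu=\theta_\nu(\tau,0)^4$ have no zeros in $\HH$ and satisfy
$t_3=t_2+t_4$. We set
$$
\xi_\nu(\tau,z)=\frac{\theta_\nu(\tau,z)}{\theta_\nu(\tau,0)},\qquad
x_2=t_3+t_4,\quad x_3=t_2-t_4,\quad x_4=-t_2-t_3 .
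$$
(The $x_\nu$ are the values of $3\wp/\pi^2$ at the half-periods.) The
differences of the $x_\nu$ are $3t_2$, $3t_3$, $3t_4$ up to sign, so the
$x_\nu$ are distinct for every $\tau$. For the two generators
$\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of $SL_2(\Z)$
the formulae above give
\begin{equation}\label{perm}
\xi_\nu\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)
=e^{\pi i\frac{cz^2}{c\tau+d}}\xi_{\nu'}(\tau,z),\qquad
x_\nu(\gamma\tau)=(c\tau+d)^2x_{\nu'}(\tau),
\end{equation}
where $\nu\mapsto\nu'$ is the transposition $(3\,4)$, respectively $(2\,4)$.
The defining series give
\begin{equation}\label{exp}
\begin{aligned}
\xi_2&=\cos\pi z+O(q),&\quad
\xi_{3},\,\xi_4&=1\pm(\zeta-2+\zeta^{-1})q^{1/2}+O(q),\\
x_2&=2+O(q),& x_{3},\,x_4&=-1\pm24q^{1/2}+O(q).
\end{aligned}
\end{equation}
\end{example}

\begin{example}\label{odd}
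{\it The odd theta-function and the forms of Eichler and Zagier}
(see \cite{M} and \cite[\S9]{EZ}). Let $\eta$ be the Dedekind eta-function.
The odd function
$$
\rho(\tau,z)=\eta(\tau)^{-3}\sum_{r\in\Z}(-1)^rq^{(r+\frac12)^2/2}
\zeta^{r+\frac12}=\zeta^{\frac12}-\zeta^{-\frac12}+O(q)
$$
satisfies the one-variable equations \eqref{mod} and \eqref{ell} with $k=-1$
and $m=1$, with an extra sign $(-1)^{\lambda+\mu}$ in \eqref{ell}. The even
holomorphic functions
$$
\varphi_{-2,1}=\rho^2=\zeta-2+\zeta^{-1}+O(q),\qquad
\varphi_{0,1}=4(\xi_2^2+\xi_3^2+\xi_4^2)=\zeta+10+\zeta^{-1}+O(q)
$$
satisfy them without signs, with $m=2$ and $k=-2$, respectively $k=0$. We
have $\varphi_{-2,1}(\tau,0)=0$ and $\varphi_{0,1}(\tau,0)=12$.
\end{example}

\section{Construction of generators for $D_n$}

Let $s_k$ be the $k$-th elementary symmetric polynomial in
$(2\pi iz_1)^2,\dots,(2\pi iz_n)^2$.

\subsection{Generators of index 1}

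Put $T_\nu=\xi_\nu(\tau,z_1)\cdots\xi_\nu(\tau,z_n)$. Let
$Q(\tau,\z;x)=Q_0+Q_1x+Q_2x^2$ be the polynomial in $x$ determined by
\begin{equation}\label{Q}
Q(\tau,\z;x_\nu(\tau))=T_\nu(\tau,\z),\qquad\nu=2,3,4 .
\end{equation}
We also put
$$
X=\sum_{j=1}^n(2\cos2\pi z_j-2),\qquad
Y=\Bigl(\prod_{j=1}^n\cos\pi z_j\Bigr)-1 .
$$

\begin{proposition}\label{interp}
For $k=0,1,2$ we have $Q_k\in J^{w,O}_{-2k,1}(D_n)$, and
\begin{equation}\label{Q0}
Q=1+\frac X{24}(x+1)+\frac{8Y-X}{72}(x+1)^2+O(q).
\end{equation}
\end{proposition}

\begin{proof}
Each $T_\nu$ is $G_n$-invariant. It satisfies \eqref{ell} with $m=1$: the
signs cancel, since the coordinates of a vector of $D_n$ have even sum. The
nodes $x_\nu$ are distinct, so $Q_k$ is a linear combination of the $T_\nu$
with coefficients holomorphic on $\HH$, and it has the same two properties.
For the two matrices $\gamma$ in \eqref{perm} we have
$$
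Q\Bigl(\gamma\tau,\frac\z{c\tau+d};(c\tau+d)^2x\Bigr)
=e^{\pi i\frac{c(\z,\z)}{c\tau+d}}\,Q(\tau,\z;x),
$$
because the two sides agree at the three points $x=x_{\nu'}(\tau)$. This is
\eqref{mod} for $Q_k$ with weight $-2k$.

Now write $Q=T_4+A(x-x_4)+B(x-x_4)(x-x_3)$ and let
$\operatorname{Im}\tau\to\infty$. By \eqref{exp} we have, locally uniformly
in $\z$, $T_4\to1$ and
$$
A=\frac{T_3-T_4}{x_3-x_4}\to\frac X{24},\qquad
B=\frac{T_2-T_4-A(x_2-x_4)}{(x_2-x_4)(x_2-x_3)}\to\frac{Y-X/8}9 .
$$
Thus the $Q_k$, which have period $1$ in $\tau$, are holomorphic at $q=0$,
and \eqref{Q0} holds.
\end{proof}

To match the normalisation of \cite{AG1} (see Remark \ref{same}) we define
\begin{equation}\label{ind1}
\begin{aligned}
\varphi^{D_n}_{0,1}&=24(Q_0-E_4Q_2)&&=24+X+O(q),\\
\varphi^{D_n}_{-2,1}&=-1152\,Q_1&&=-16X-256Y+O(q),\\
\varphi^{D_n}_{-4,1}&=2304\,Q_2&&=-32X+256Y+O(q).
\end{aligned}
\end{equation}
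Up to terms of degree at least $6$,
$$
X=s_1+\frac{s_1^2-2s_2}{12},\qquad
Y=\frac{s_1}8+\frac{s_1^2-2s_2}{384}+\frac{s_2}{64}.
$$
Hence the symbols of the three forms \eqref{ind1} are
\begin{equation}\label{sym1}
p_0=24,\qquad p_1=-48s_1,\qquad p_2=8s_2-2s_1^2 .
\end{equation}

\subsection{Generators of index 2}

The forms $\varphi^{D_n}_{-2k,2}$ of \cite[\S3.2]{AG1} are given by
\begin{equation}\label{ind2}
\sum_{k=0}^n\varphi^{D_n}_{-2k,2}\,x^k
=\prod_{j=1}^n\bigl(\varphi_{0,1}(\tau,z_j)+x\,\varphi_{-2,1}(\tau,z_j)\bigr).
\end{equation}
By Example \ref{odd}, $\varphi^{D_n}_{-2k,2}\in J^{w,O}_{-2k,2}(D_n)$. We use
as generators those with $3\le k\le n$. Their symbols are
\begin{equation}\label{sym2}
p_k=12^{\,n-k}s_k,\qquad 3\le k\le n.
\end{equation}
By the same example,
$\omega^{D_n}_{-n,1}=\rho(\tau,z_1)\cdots\rho(\tau,z_n)$ belongs to
$J^{w,W}_{-n,1}(D_n)$, and $\varphi^{D_n}_{-2n,2}=(\omega^{D_n}_{-n,1})^2$.

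\section{The $D_n$-tower of weak Jacobi forms}

\begin{theorem}\label{main}
For every $n\ge2$ the ring $J^{w,O}_{*,*}(D_n)$ is freely generated over
$M_*$ by $n+1$ forms. Namely,
$$
J^{w,O}_{*,*}(D_2)=M_*[\varphi^{D_2}_{0,1},\varphi^{D_2}_{-2,1},
\varphi^{D_2}_{-4,1}],
$$
and for $n\ge3$
$$
J^{w,O}_{*,*}(D_n)=M_*[\varphi^{D_n}_{0,1},\varphi^{D_n}_{-2,1},
\varphi^{D_n}_{-4,1},\varphi^{D_n}_{-6,2},\dots,\varphi^{D_n}_{-2n+2,2},
(\omega^{D_n}_{-n,1})^2],
$$
where the list $\varphi^{D_n}_{-6,2},\dots,\varphi^{D_n}_{-2n+2,2}$ is empty
if $n=3$. The generators form a tower: for $n\ge3$
\begin{gather*}
\varphi^{D_n}_{-2k,1}\big|_{z_n=0}=\varphi^{D_{n-1}}_{-2k,1}\quad(0\le k\le2),
\qquad
\varphi^{D_n}_{-2k,2}\big|_{z_n=0}=12\,\varphi^{D_{n-1}}_{-2k,2}\quad(0\le k<n),\\
\varphi^{D_n}_{-2n+2,2}\big|_{z_n=0}=12\,(\omega^{D_{n-1}}_{-(n-1),1})^2,
\qquad \omega^{D_n}_{-n,1}\big|_{z_n=0}=0 .
\end{gather*}
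\end{theorem}

\begin{corollary}\label{Weyl}
For $n\ge3$ the same forms, with $\omega^{D_n}_{-n,1}$ in place of its
square, freely generate $J^{w,W}_{*,*}(D_n)$ over $M_*$.
\end{corollary}

The tower relations follow on putting $z_n=0$ in \eqref{Q} and \eqref{ind2},
since $\xi_\nu(\tau,0)=1$, $\varphi_{0,1}(\tau,0)=12$ and $\rho(\tau,0)=0$.
The rest of the theorem is proved in three lemmas.

Denote the generators, in the order listed, by $\Phi_0,\dots,\Phi_n$. Thus
$\Phi_k$ has weight $-2k$ and symbol $p_k$. The monomials
$\Phi^\alpha=\Phi_0^{\alpha_0}\cdots\Phi_n^{\alpha_n}$ of index $m$ are
labelled by the finite set
$$
I_m=\{\alpha\in\Z_{\ge0}^{n+1}:\
\alpha_0+\alpha_1+\alpha_2+2(\alpha_3+\dots+\alpha_n)=m\}.
$$
For a fixed $\tau\in\HH$, let $V_m(\tau)$ be the space of $G_n$-invariant
entire functions of $\z$ that satisfy \eqref{ell}.

\begin{lemma}\label{count}
We have $\dim V_m(\tau)\le|I_m|$.
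\end{lemma}

\begin{proof}
For $m=0$ this is Liouville's theorem. Let $m>0$. A function in $V_m(\tau)$
is $D_n$-periodic, so it has a Fourier expansion
$$
\sum_{l\in D_n^\vee}c(l)\,q^{(l,l)/2m}\zeta^l .
$$
By \eqref{ell} and the invariance, $c(l)$ is constant on the orbits of
$G_n\ltimes mD_n$ in $D_n^\vee$. It is therefore enough to bound the number
of orbits. In each orbit choose a shortest vector $l$, arranged by $G_n$ so
that $l_1\ge\dots\ge l_n\ge0$. Then $l_1+l_2\le m$, since otherwise
$l-(m,m,0,\dots,0)$ would be shorter. Hence
$$
(m-l_1-l_2,\ \ l_1-l_2,\ \ 2l_n;\ \ l_2-l_3,\ \dots,\ l_{n-1}-l_n)
$$
is an element of $I_m$ (for $n=2$ only the first three entries occur), and
this element determines $l$.
\end{proof}

\begin{lemma}\label{basis}
For every $\tau\in\HH$ the functions $\Phi^\alpha(\tau,\cdot)$,
$\alpha\in I_m$, form a basis of $V_m(\tau)$. In particular,
$\Phi_0,\dots,\Phi_n$ are algebraically independent over $M_*$.
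\end{lemma}

\begin{proof}
The polynomials $s_1,\dots,s_n$ are algebraically independent. By
\eqref{sym1} and \eqref{sym2} so are $p_1,\dots,p_n$, while $p_0$ is a
non-zero constant. An element of $I_m$ is determined by
$\alpha_1,\dots,\alpha_n$. Therefore the symbols
$p^\alpha=p_0^{\alpha_0}\cdots p_n^{\alpha_n}$ of the monomials
$\Phi^\alpha$, $\alpha\in I_m$, are linearly independent.

Take complex numbers $f_\alpha$, not all zero, and let $r$ be the least
degree of a $p^\alpha$ with $f_\alpha\ne0$. Then
\begin{equation}\label{low}
\sum_{\alpha\in I_m}f_\alpha\Phi^\alpha(\tau,\z)
=\sum_{\deg p^\alpha=r}f_\alpha\,p^\alpha(\z)+(\text{terms of degree}>r),
\end{equation}
which is not zero. So the $\Phi^\alpha(\tau,\cdot)$ are linearly independent,
and they form a basis by Lemma \ref{count}. Finally, a polynomial relation
over $M_*$ splits into relations of fixed index, and we have just seen that
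the coefficients of these vanish at every $\tau$.
\end{proof}

\begin{lemma}\label{gen}
The forms $\Phi_0,\dots,\Phi_n$ generate $J^{w,O}_{*,*}(D_n)$ over $M_*$.
\end{lemma}

\begin{proof}
Let $0\ne\varphi\in J^{w,O}_{k,m}(D_n)$. By Lemma \ref{basis},
$\varphi=\sum_{\alpha\in I_m}f_\alpha(\tau)\Phi^\alpha$ with uniquely
determined functions $f_\alpha\colon\HH\to\C$. Choose $\beta$ with
$f_\beta\not\equiv0$ such that $r=\deg p^\beta$ is minimal. As in
\eqref{low}, the Taylor expansion of $\varphi$ begins with
$\sum_{\deg p^\alpha=r}f_\alpha(\tau)p^\alpha(\z)$. By Lemma \ref{Taylor} the
coefficients of this polynomial lie in $M_{k+r}$. The $p^\alpha$ are linearly
independent and do not depend on $\tau$, so $f_\beta$ is a constant linear
combination of these coefficients. Hence $f_\beta\in M_{k+r}$, and
$\varphi-f_\beta\Phi^\beta$ is an element of $J^{w,O}_{k,m}(D_n)$ with fewer
non-zero coordinates. After at most $|I_m|$ such steps we reach zero.
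\end{proof}

Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{Weyl}]
Replace $G_n$ by $W(D_n)$ and $\Phi_n$ by $\omega^{D_n}_{-n,1}$. There are
now four generators of index $1$ and $n-3$ of index $2$. In Lemma \ref{count}
the shortest vector can be chosen with $l_1\ge\dots\ge l_{n-1}\ge|l_n|$, and
again $l_1+l_2\le m$. It is determined by
$$
(m-l_1-l_2,\ \ l_1-l_2,\ \ l_{n-1}-l_n,\ \ l_{n-1}+l_n;\ \
l_2-l_3,\ \dots,\ l_{n-2}-l_{n-1}).
$$
These are the exponents of a monomial of index $m$, the first four belonging
to the generators of index $1$. The new symbol $p_n$ satisfies $p_n^2=s_n$,
so $p_1,\dots,p_n$ are still algebraically independent. The proofs of Lemmas
\ref{basis} and \ref{gen} now apply word for word.
\end{proof}

\begin{remark}\label{same}
{\it The generators are those of Adler and Gritsenko.}
For $\omega^{D_n}_{-n,1}$ and the forms of index $2$ this holds by
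definition. By Theorem \ref{main}, the spaces $J^{w,O}_{k,1}(D_n)$ for
$k=0,-2,-4$ have the bases
$$
\{\varphi^{D_n}_{0,1},\,E_4\varphi^{D_n}_{-4,1}\},\qquad
\{\varphi^{D_n}_{-2,1}\},\qquad\{\varphi^{D_n}_{-4,1}\}.
$$
By \eqref{ind1}, an element of one of these spaces is thus determined by its
$q^0$-term. For $n=8$ put $\zeta_j=e^{2\pi iz_j}$ and
$$
U=\sum_{j=1}^8(\zeta_j+\zeta_j^{-1})=X+16,\qquad
S=\sum\zeta_1^{\pm\frac12}\cdots\zeta_8^{\pm\frac12}=256(Y+1).
$$
The $q^0$-terms in \eqref{ind1} become
$$
8+U,\qquad 512-16U-S,\qquad 256-32U+S.
$$
These are the $q^0$-terms of the three generators in \cite[\S3.1]{AG1}, so
the forms coincide. For $n<8$ both families are obtained from those for $D_8$
by restriction. (In the discussion of $D_2$ in \cite[\S4]{AG1} the three
restrictions are rescaled by $6$, $-\frac18$ and $-\frac1{32}$, which does
not affect free generation.) Hence the cases $n\le8$ of Theorem \ref{main}
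and Corollary \ref{Weyl} give Theorem 4.1 and Corollary 4.1 of \cite{AG1}.
\end{remark}

\end{document}
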